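\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Db}{\bar D}
\newcommand{\cA}{{\cal A}}
\newcommand{\cO}{{\cal O}}

\title{Charm Mixing in the Chiral Limit -- No Term Linear in $m_s$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The light-quark mass dependence of $D^0-\Db^0$ mixing is derived in chiral
perturbation theory, without assuming a Taylor expansion in $m_s$. Terms of
order $m_s$ and $m_s^{3/2}$ are shown to be absent to all loops, and the
leading allowed behavior is $m_s^2\ln m_s$. The full mass dependence is given
through order $m_s^{5/2}$. The result requires left-handed weak currents and
does not follow from flavor $SU(3)$. Also discussed are a soft-meson theorem
for a phase-space term in $y$ which is linear in $m_s$, the exact cancellation
of this term between multiplicities, CP-violating phases and lattice studies.
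\end{abstract}

\section{INTRODUCTION}

When Golowich surveyed charm physics thirty years ago~\cite{Go97}, mixing was
known only through the bounds $x<0.088$ and $y<0.085$. Theory was divided
between heavy-quark~\cite{Ge92} and dispersive~\cite{DGHT} estimates, which
took different views of $SU(3)$ breaking. The measured values are now
$x\simeq4.2\times10^{-3}$ and $y\simeq6.2\times10^{-3}$~\cite{LHCb}. The
Standard Model (SM) calculation still turns on the same question: how quickly
does the strange quark mass lift the GIM cancellation?

The strongest general answer has been the theorem of Falk, Grossman, Ligeti
and Petrov (FGLP hereafter)~\cite{FGLP} that mixing begins at order $m_s^2$,
provided that $SU(3)$ breaking can be Taylor expanded. Goldstone bosons violate
this proviso, and Bigi and Uraltsev argued that their loops give a term linear
in $m_s$~\cite{BU}. In the following we remove the proviso. We show that the
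linear term is absent, find the nonanalytic terms which are present, and show
that the conclusion can fail both for other weak interactions and for partial
sums over intermediate states. We do not predict the values of $x$ and $y$.

\section{MIXING AND FLAVOR SYMMETRY}

We first fix the notation, then recall the earlier arguments, and finally
state the hypothesis on which this work rests.

\subsection{Basics}

Let $q,q'$ run over $d,s$, and put $\lambda_q=V_{cq}^*V_{uq}$. Apart from
penguin operators, the $\Delta C=-1$ hamiltonian is
$\sum V_{cq}^*V_{uq'}O^{qq'}$, with
\begin{equation}
O^{qq'}=\frac{4G_F}{\sqrt2}\left[C_1(\bar q_L\gamma^\mu c_L)(\bar u_L\gamma_\mu q'_L)
+C_2(\bar u_L\gamma^\mu c_L)(\bar q_L\gamma_\mu q'_L)\right].
\end{equation}
Expanding the CKM factor in Pauli matrices gives $H=h_0H^0+h_iH^i$. Here
$H^i=\sum\sigma^i_{qq'}O^{qq'}$ is a $U$-spin triplet, and $H^0$ is a singlet
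which includes the QCD penguins. One has $h_0=-\lambda_b/2$ and
$h_3=(\lambda_d-\lambda_s)/2$. Since $V_{cq}^*V_{uq'}$ has rank one,
$h_ih_i=h_0^2$. Define
\begin{equation}
\cA^{\alpha\beta}=-\frac{i}{4M_D}\int d^4x\,
\langle\Db^0|T\,H^\alpha(x)H^\beta(0)|D^0\rangle\ ,\qquad\alpha,\beta=0,1,2,3\ .
\end{equation}
Contact terms from the $b$-quark scale carry a factor $\lambda_b$ and respect
the same symmetries. We leave them implicit. Strangeness conservation leaves
only $\cA^{00}$, $\cA^{03}$, $\cA^{33}$ and $\cA^{11}=\cA^{22}$, so the mixing
amplitude takes the familiar form~\cite{KS}
\begin{equation}
h_3^2\,\cA_2+2h_0h_3\,\cA_1+h_0^2\,(\cA^{00}+\cA^{11})\ ,
\end{equation}
where
\begin{equation}
\cA_2=t_{ij}\cA^{ij}\ ,\qquad t={\rm diag}(-\tfrac12,-\tfrac12,1)\ ,\qquad
\cA_1=\cA^{03}\ .
\end{equation}
The operator in $\cA_U\equiv M_U-\frac i2\Gamma_U$ has $U$-spin $U$. If
$\lambda_b$ is neglected, then in a suitable phase convention
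\begin{equation}
x-iy=2\sin^2\theta_C\cos^2\theta_C\ \cA_2/\Gamma_D\ .
\end{equation}
The amplitude $\cA_1$ supplies the leading CP violation.

\subsection{The second-order theorem and its loophole}

At fixed $m_s+m_d>0$, $U$-spin makes $\cA_2$ vanish like
$(m_s-m_d)^2$~\cite{FGLP,GR}. Nature has $m_s-m_d\simeq m_s+m_d$, however, and
$U$-spin permits any of
\begin{equation}
\frac{(m_s-m_d)^2}{m_s+m_d}\sim m_s\ ,\qquad
\frac{(m_s-m_d)^2}{(m_s+m_d)^{1/2}}\sim m_s^{3/2}\ .
\label{loophole}
\end{equation}
The concern is a real one. Langacker and Pagels showed that Goldstone loops
turn the second-order correction of the Ademollo--Gatto theorem into a
first-order one~\cite{LP}. Bigi and Uraltsev proposed such an effect in the
matrix elements of the eight-quark operators for charm mixing~\cite{BU}.

FGLP disagreed in a footnote, on the grounds that Goldstone bosons couple
derivatively and that a linear term would contradict their theorem. Their
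conclusion will turn out to be right. But the theorem assumes the analyticity
in question, and Goldstone bosons need not couple derivatively to a weak
vertex. Section~4.2 gives an interaction to which the same flavor argument
applies and which nevertheless produces a linear term. Recent work takes
$m_s^2$ as the leading behavior~\cite{DMP}.

\subsection{The low-energy theory}

We scale the three light-quark masses $m_q$ to zero at fixed ratios, and
neglect electromagnetism. No expansion in $1/m_c$ is made. Our hypothesis is
the usual one of an effective theory:
\begin{quote}
Apart from the propagation of soft Goldstone bosons and of nearly on-shell
$D$ and $D^*$ mesons, the amplitude can be expanded in soft momenta and quark
masses.
\end{quote}
The two weak vertices then merge into local $\Delta C=2$ vertices, whose
complex coefficients contain the sum over hard intermediate states. No
$\Delta C=1$ vertex remains, since it would release an energy $M_D$.

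The hypothesis is what the Coleman--Norton criterion~\cite{CN} suggests. The
decay products of a $D$ can meet again at the second weak vertex only if they
are produced at rest. We must therefore exclude a threshold or a zero-width
state at the chiral-limit value of $M_D$, as FGLP also do. Many-kaon
thresholds reach $M_D$ only at multiplicity $\sim M_D/M_K$, and so occur at no
fixed order of the expansion.

We use standard heavy-meson chiral perturbation theory~\cite{ChPT,HM}, with
\begin{equation}
\xi=e^{i\phi^a\lambda^a/2F}\ ,\qquad
u_\mu=i(\xi^\dagger\partial_\mu\xi-\xi\partial_\mu\xi^\dagger)\ ,\qquad
\chi_\pm=\xi^\dagger\chi\xi^\dagger\pm\xi\chi\xi\ ,
\end{equation}
where $\chi=2B\,{\rm diag}(m_u,m_d,m_s)$ and $F\simeq92$~MeV. Under chiral
transformations $\xi\to L\xi\Omega^\dagger=\Omega\xi R^\dagger$. We call $u_\mu$
and $\chi_\pm$ {\it blocks}. They are octets or singlets under $\Omega$, while
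the heavy mesons form triplets. The counting is $u_\mu\sim p$,
$\chi_\pm\sim m_q\sim p^2$ and $\Delta\equiv M_{D^*}-M_D\sim p$. (If $\Delta$ is
held fixed instead, the $D^*$ is integrated out and the proof below is
unchanged.) The $D^*D\phi$ coupling is $g$, and $v$ is the heavy-meson velocity.

\section{CHIRAL PROTECTION}

Our main result is that, to all loops,
\begin{equation}
\cA_1=\cO(m_q)\ ,\qquad\cA_2=\cO(m_q^2\ln m_q)\ .
\label{main}
\end{equation}
It holds separately for the dispersive and absorptive parts, and it excludes
both possibilities in Eq.~(\ref{loophole}). The proof has two steps, a
selection rule and a count of loops.

\subsection{A selection rule}

Each term of the SM hamiltonian is a singlet of $SU(3)_R$. The operator in
$\cA_U$ is therefore specified by a constant tensor $S$ which transforms under
$SU(3)_L$ alone. This tensor has $U$-spin $U$, and it carries the light-flavor
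charge $Q=4/3$ of two $u$ quarks.

The dressed tensor $\hat S=\xi^\dagger\cdot S$ transforms under $\Omega$. Its
covariant derivative is $\frac i2u_\mu\cdot\hat S$, which merely supplies a
block. The general mixing vertex is thus an $SU(3)$-invariant contraction of
$\hat S$ with two heavy-meson fields and $n$ blocks, where the blocks and heavy
fields may carry covariant derivatives. We claim that
\begin{equation}
\mbox{every mixing vertex with $n<U$ vanishes identically.}
\label{rule}
\end{equation}

Both heavy fields have the flavor of $\bar q_ac$, with $a=u,d,s$. The
contraction therefore defines an $SU(3)$-equivariant linear map $\Phi$, from the
representation containing $S$ into ${\bf3}\otimes{\bf3}\otimes{\bf8}^{\otimes n}$.
Singlet blocks only reduce the number of octets. Consider a state of this
product with $Q=4/3$, and let $j$ of its two triplet indices be $d$ or $s$. At
least $j$ of the octet factors must then be charged. Charged octet states have
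$U$-spin $1/2$, and neutral ones have $U$-spin at most $1$. The total $U$-spin
is consequently at most
\begin{equation}
\frac j2+\frac j2+(n-j)=n\ .
\end{equation}
Hence $\Phi(S)=0$ for $n<U$. Because $\xi^\dagger$ is itself an element of
$SU(3)$,
\begin{equation}
\Phi(\hat S)=\xi^\dagger\cdot\Phi(S)=0
\label{orbit}
\end{equation}
for every value of the Goldstone field. This proves Eq.~(\ref{rule}).

The equation $\Phi(S)=0$ is the content of the flavor theorem. The additional
step is Eq.~(\ref{orbit}), and it uses left-handedness. A right-handed index
would be rotated by $\xi$ and not by $\xi^\dagger$. The same mechanism makes the
leading weak kaon lagrangian begin with two derivatives~\cite{Cr}.

\subsection{Counting the loops}

Take an amputated $D^0\to\Db^0$ diagram with $N_L$ loops and a mixing vertex of
order $p^d$. Let it have $V_\phi$ mesonic vertices, of orders $d_i\ge2$, and
$V_H$ strong vertices on the heavy line, of orders $d'_j\ge1$. There are $V_H$
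heavy propagators and $N_L+V_\phi$ Goldstone propagators. In dimensional
regularization the diagram is of order $p^\nu$, with at most $N_L$ logarithms,
where
\begin{equation}
\nu=2N_L+d+\sum_i(d_i-2)+\sum_j(d'_j-1)\ \ge\ 2N_L+d\ .
\label{count}
\end{equation}
Wave-function factors are $1+\cO(p^2)$ and can only raise the order.

Suppose that the mixing vertex has $n_1$ blocks of type $u_\mu$ or $\chi_-$ and
$n_2$ of type $\chi_+$. Then $d\ge n_1+2n_2$. The first two types vanish at
$\phi=0$, so at least $n_1$ Goldstone lines end on this vertex.

Now shrink the heavy line to a point, which does not change $N_L$. The rest of
the diagram falls into connected pieces attached to that point. A piece
attached by one line is a Goldstone one-point function, which vanishes by
parity. A piece attached by $e\ge2$ line ends contributes at least
$e-1\ge e/2$ loops. It follows that $2N_L$ is at least the number of Goldstone
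ends on the heavy line, and in particular $2N_L\ge n_1$. With
Eq.~(\ref{rule}) we obtain
\begin{equation}
\nu\ \ge\ 2(n_1+n_2)\ \ge\ 2U\ .
\end{equation}
Equality requires $2N_L=n_1\le U$. The term of order $m_q^U$ thus has no
logarithm for $U=1$ and at most one for $U=2$. This proves Eq.~(\ref{main}).

\subsection{Quark mass dependence}

The leading terms, together with their first corrections, can be given in
closed form. Put
\begin{equation}
\delta=B(m_s-m_d)\ ,\qquad z_K=B(m_s+m_d)\ .
\end{equation}
Let $z_\pi,z_\eta,z_{\pi^+},z_{K^+}$ be the lowest-order squared masses of
$\pi^0,\eta,\pi^+,K^+$, so that $z_{K^+}-z_{\pi^+}=\delta$. We write divided
differences as
\begin{equation}
f[a,b]=\frac{f(a)-f(b)}{a-b}\ ,\qquad f[a,b,c]=\frac{f[a,b]-f[b,c]}{a-c}\ .
\end{equation}
The loop functions needed are
\begin{equation}
f_n(z)=z^n\ln\frac z{\mu^2}\ ,\qquad
J(z)=\int\frac{d^3k}{(2\pi)^3}\,\frac{{\bf k}^2}{2E(E+\Delta)}\ ,\qquad
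E=\sqrt{{\bf k}^2+z}\ .
\end{equation}
The integral $J$ is dimensionally renormalized, and equals $z^{3/2}/8\pi$ at
$\Delta=0$. For arbitrary ratios $m_u:m_d:m_s$ we find
\begin{align}
\cA_2&=\delta^2\left\{c_0(\mu)+\frac{c_1\,\ell}{(4\pi F)^2}
+\frac g{F^2}\Big(c_2\,J[z_{\pi^+},z_{K^+}]+c_3\,J[z_\pi,z_\eta]\Big)\right\}
+\cO(p^6)\ ,\label{A2}\\
\cA_1&=\delta\left\{a_0(\mu)
+\frac g{F^2}\Big(a_2\,J[z_{\pi^+},z_{K^+}]+a_3\,J[z_\pi,z_\eta]\Big)\right\}
+\cO(p^4)\ ,\label{A1}
\end{align}
where $\ell\equiv f_2[z_\pi,z_K,z_\eta]$ and the remainders may contain
logarithms. The complex constants $c_i$ and $a_i$ do not depend on the
light-quark masses. The terms with $J$ are of relative order $p$.

For $m_u,m_d\ll m_s$ one has $z_\pi\to0$ and $z_\eta\to4z_K/3$, and the leading
term becomes
\begin{equation}
\cA_2\simeq M_K^4\left[c_0(\mu)+\frac{c_1}{(4\pi F)^2}
\left(\ln\frac{M_K^2}{\mu^2}+4\ln\frac43\right)\right].
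\end{equation}
We know of no symmetry which sets $c_1=0$, although we have not computed it.
Unless it vanishes, the coefficient of $m_s^2$ in a Taylor expansion about the
chiral limit is logarithmically divergent. We now derive
Eqs.~(\ref{A2}) and (\ref{A1}).

\subsubsection{The mass matrix}

Three Goldstone fields $\phi^i$ form a $U$-spin triplet. The fields $\phi^{1,2}$
describe $K^0$ and $\bar K^0$, and $\phi^3\sim(\bar dd-\bar ss)/\sqrt2$. The last
of these mixes with the $U$-spin singlet
$\phi^Y\sim(2\bar uu-\bar dd-\bar ss)/\sqrt6$. In the basis $(\phi^3,\phi^Y)$ the
squared mass matrix ${\sf M}^2$ is
\begin{equation}
\begin{pmatrix}z_K&\delta/\sqrt3\\ \delta/\sqrt3&B(4m_u+m_d+m_s)/3\end{pmatrix},
\end{equation}
with eigenvalues $z_\pi$ and $z_\eta$. A function $f$ of this matrix equals the
linear polynomial $P_f$ which interpolates $f$ at the two eigenvalues. The
interpolation error at $z_K$ is
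\begin{equation}
f(z_K)-P_f(z_K)=(z_K-z_\pi)(z_K-z_\eta)\,f[z_\pi,z_K,z_\eta]\ ,
\end{equation}
and the characteristic polynomial gives $(z_K-z_\pi)(z_K-z_\eta)=-\delta^2/3$.
Since $\phi^{1,2}$ have squared mass $z_K$, we obtain
\begin{equation}
t_{ij}\,f({\sf M}^2)_{ij}=\frac{\delta^2}3\,f[z_\pi,z_K,z_\eta]\ ,\qquad
f({\sf M}^2)_{3Y}=\frac\delta{\sqrt3}\,f[z_\pi,z_\eta]\ .
\label{matrix}
\end{equation}
The other Goldstone bosons are $U$-spin doublets. The $U=2$ part of a single
propagator therefore lies entirely in the triplet entries, and is given by the
first of these formulae.

\subsubsection{The diagrams}

For $\nu\le2U+1$, Eqs.~(\ref{rule}) and (\ref{count}) allow at most one loop.
There are three cases, whose outcome is collected in Table~\ref{tab:diag}.

\begin{table}[hbt]
\centering
\caption{All contributions through order $p^{2U+1}$.}
\label{tab:diag}
\begin{tabular}{ccccc}
\hline
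Amplitude&$\nu$&Blocks&Diagram&Mass dependence\\ \hline\hline
$\cA_1$&2&$\chi_+$&tree&$\delta$\\
$\cA_1$&3&$u$&$D^*$ loop&$\delta\,J[\cdot,\cdot]$\\ \hline
$\cA_2$&4&$\chi_+\chi_+$&tree&$\delta^2$\\
$\cA_2$&4&$uu$&tadpole&$\delta^2\ell$\\
$\cA_2$&5&$\chi_+u$&$D^*$ loop&$\delta^2J[\cdot,\cdot]$\\ \hline
\end{tabular}
\end{table}

(a) A tree diagram contains $U$ blocks $\chi_+$. Only the $U$-spin triplet part
of each can contribute, which gives $\delta^U$. An extra derivative gives either
zero or the residual momentum of the $D$, and the latter is $\cO(p^2)$ on shell.

(b) A one-loop diagram has two Goldstone ends on the heavy line and
$d\le2U-1$, so that $n_1\ge1$. Suppose first that both ends are on the mixing
vertex. For $d=1$ or $3$ the integrand is odd in the loop momentum and the
integral vanishes. There remains $U=2$ with two blocks $u$. As $D^0$ and $\Db^0$
are $U$-spin singlets, the relevant part of the vertex is
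\begin{equation}
\frac{t_{ij}}{F^2}\left(b_1\,\partial_\mu\phi^i\partial^\mu\phi^j
+b_2\,v\!\cdot\!\partial\phi^i\ v\!\cdot\!\partial\phi^j\right)\Db^{0\dagger}D^0\ .
\end{equation}
The contraction is
\begin{equation}
\langle\partial_\mu\phi^i\partial_\nu\phi^j\rangle
=\frac{g_{\mu\nu}}{64\pi^2}\,f_2({\sf M}^2)_{ij}+{\rm const}\cdot g_{\mu\nu}({\sf M}^4)_{ij}\ .
\end{equation}
By Eq.~(\ref{matrix}) the first term yields $\ell$, with
$c_1=(b_1+b_2/4)/3$. The second, which includes the divergence, yields a
multiple of $\delta^2$ and renormalizes $c_0$.

(c) If only one end is on the mixing vertex, its blocks are $u$ for $U=1$ and
$\chi_+u$ for $U=2$. The other end is on a lowest-order $D^*D\phi$ vertex, and
the loop integral is $J$. The strong vertex couples the $D^0$ to the $U$-spin
singlets $D^{*+}\pi^-+D_s^{*+}K^-$ and $D^{*0}\phi^Y$. The mixing vertex must
absorb a triplet, either $D^{*+}\pi^--D_s^{*+}K^-$ or $D^{*0}\phi^3$. The two
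possibilities give $J(z_{K^+})-J(z_{\pi^+})$ and $J({\sf M}^2)_{3Y}$, each of
which is $\delta$ times a first divided difference. For $U=2$ the block $\chi_+$
supplies another factor $\delta$. Loops on the $\Db^0$ side give the same
functions. The divergences of $J$ are proportional to $\Delta^3$ and $\Delta z$,
and are either removed by the difference or absorbed in $a_0$ and $c_0$.

This completes the derivation. For the analogous loop calculations with local
four-quark operators, see Ref.~\cite{BSW} for kaons and Ref.~\cite{GJMSW} for
heavy mesons.

\section{THE FATE OF THE LINEAR TERM}

The linear term permitted by $U$-spin would arise from a tadpole without
derivatives. Equation~(\ref{matrix}) gives this as
\begin{equation}
\kappa\equiv\frac{t_{ij}\langle\phi^i\phi^j\rangle}{F^2}
=\frac{\delta^2\,f_1[z_\pi,z_K,z_\eta]}{3\,(4\pi F)^2}
\quad\longrightarrow\quad\frac{M_K^2}{(4\pi F)^2}\ln\frac43
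\qquad(m_u,m_d\to0)\ .
\label{kappa}
\end{equation}
It is independent of $\mu$, and positive because $f_1''>0$. Taking
$M_K=495$~MeV, $M_\pi=138$~MeV and the Gell-Mann--Okubo value of $z_\eta$, one
has $\kappa\simeq0.04$. Below we examine three settings in which it might appear.

\subsection{Eight-quark operators}

Bigi and Uraltsev related the coefficient of the linear term to a double
commutator of $(\bar uc)^2(\bar sd)^2$ with an axial charge. They quoted the
result as the matrix element of $(\bar uc)^2(\bar ds)(\bar sd)$, in Eq.~(14) of
Ref.~\cite{BU}. On left-handed fields the axial charge may be replaced, up to a
sign, by the vector charge $U_+=\int d^3x\,d^\dagger s$. With Dirac and color
structure suppressed, the complete commutator is
\begin{equation}
\big[U_+,[U_+,(\bar sd)(\bar sd)]\big]
=2\left[(\bar dd-\bar ss)(\bar dd-\bar ss)-(\bar ds)(\bar sd)-(\bar sd)(\bar ds)\right].
\end{equation}
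In the chiral limit the $U$-spin generators annihilate both $D^0$ and $\Db^0$.
The matrix element of the left side, times $(\bar uc)^2$, is therefore zero.
The quoted operator is one term of a combination which cancels exactly. This is
the case $n=0$ of Eq.~(\ref{rule}).

\subsection{Right-handed currents}

To see that flavor symmetry alone does not suffice, replace the SM triplet by
\begin{equation}
H^i=H_L^i+H_R^i\ ,\qquad
H^i_{L,R}\propto(\bar u_L\gamma^\mu c_L)(\bar q_{L,R}\gamma_\mu\sigma^iq_{L,R})\ .
\end{equation}
This has the same vector $SU(3)$ structure as the $C_2$ term of the SM, so the
group theory of Refs.~\cite{FGLP,GR} applies without change.

The triplet Goldstone fields rotate $H_L^i$ through the angle
$\vec\phi/F$ and $H_R^i$ through $-\vec\phi/F$. The chiral-limit amplitude for
$LL$ or $RR$ is proportional to $\delta^{ij}$ and is unaffected. The sum of the
cross terms, $\cA_\times\delta^{ij}$, suffers a relative rotation through
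$2\vec\phi/F$, and its symmetric part becomes
\begin{equation}
\cA_\times\left[\delta^{ij}+\frac2{F^2}\big(\phi^i\phi^j-\vec\phi^{\,2}\delta^{ij}\big)+\dots\right].
\end{equation}
There is no other $U=2$ contribution at order $p^2$. A single $\chi_+$ has
$U\le1$, and the triplet fields have no lowest-order $D^*D^0\phi$ coupling.
Contracting with $t_{ij}$ gives
\begin{equation}
\cA_2=2\kappa\,\cA_\times+\dots\ .
\end{equation}
The constant $\cA_\times$ is a left--right correlation, allowed by spontaneous
chiral symmetry breaking and subject to no GIM cancellation. Mixing in this
model is thus generically of {\it first} order in $m_s$.

\subsection{Phase space}

Linear terms also occur within the SM if the sum over states is truncated.
Consider the states $X$ of $N$ Goldstone bosons with energies above $E_0$, where
$M_K\ll E_0\ll4\pi F$. In the chiral limit their contribution to the absorptive
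part of $\cA^{ij}$ is $\Gamma_N\delta^{ij}$. The quantity
\begin{equation}
y_N^{\rm SCS}=\sin^2\theta_C\cos^2\theta_C\ \Gamma_N/\Gamma_D
\end{equation}
is the CP-even minus the CP-odd branching ratio into these states, counting
only singly Cabibbo suppressed modes. (For the measured analogues see
Ref.~\cite{GLW}.) Now add one more boson, with energy below $E_0$. The
contribution of such states to $y$ is
\begin{equation}
y_{N+{\rm soft}}=-\kappa\ y_N^{\rm SCS}\ ,
\label{soft}
\end{equation}
up to relative corrections which vanish with $M_K/E_0$ and $E_0/4\pi F$. There
is no free parameter in this relation.

To derive it, note that the $U=2$ part of the soft phase space again lies in the
triplet entries. The emission of a triplet boson has no pole terms, since there
is neither a $D^*D^0\phi^i$ coupling nor a three-Goldstone vertex. The
soft-meson theorem therefore reduces to the rotation
\begin{equation}
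H^i\to H^i\pm\frac1F\,\epsilon_{ilm}\phi^lH^m
+\frac1{2F^2}\big(\phi^i\phi^m-\vec\phi^{\,2}\delta^{im}\big)H^m+\dots\ ,
\label{rot}
\end{equation}
with the same sign at both weak vertices. The soft phase space is
\begin{equation}
I(z)=\int_{E<E_0}\frac{d^3k}{(2\pi)^3\,2E}
=\frac{E_0^2}{8\pi^2}+\frac z{16\pi^2}\left(\ln\frac z{4E_0^2}-1\right)
+\cO\!\left(\frac{z^2}{E_0^2}\right).
\end{equation}
Real emission uses the term of Eq.~(\ref{rot}) linear in $\phi$ at each vertex,
and contributes to $\Gamma_2$ the amount
\begin{equation}
\frac{\Gamma_N}{F^2}\,t_{ij}\,\epsilon_{ilm}\epsilon_{jrm}\,I({\sf M}^2)_{lr}
=-\frac{\Gamma_N}{F^2}\,t_{lr}\,I({\sf M}^2)_{lr}=-\kappa\,\Gamma_N\ .
\end{equation}
In the last step the constant and linear terms of $I$, and with them $E_0$, are
removed by Eq.~(\ref{matrix}). This proves Eq.~(\ref{soft}).

Equation~(\ref{soft}) is of order $m_s$, which is parametrically larger than
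the whole of $y$. It is cancelled by the quadratic term of Eq.~(\ref{rot}). The
tadpole at each of the two weak vertices gives $+\kappa\Gamma_N/2$, and it
belongs to the states with $N$ hard bosons and {\it no} soft one. The
cancellation thus runs between phase space at one multiplicity and matrix
elements at another.

Georgi anticipated cancellations between different kinds of states at order
$m_s^2$, on heavy-quark grounds~\cite{Ge92}. Real--virtual cancellations of
nonanalytic terms are also familiar from inclusive widths~\cite{BBZ}. The
present cancellation is enforced by chiral symmetry at order $m_s$, for any
large or moderate $m_c$ satisfying Sect.~2.3. It bears on the phase-space
estimate of FGLP, which keeps $SU(3)$ breaking in phase space only and assumes
that no important cancellation occurs against matrix elements or between
multiplets. At order $m_s$ that assumption fails. Their large effects from
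channels near threshold at physical masses lie outside our expansion, and are
not contradicted.

\section{FUTURE STUDIES}

Our results bear on two lines of work now in progress.

\subsection{CP violation}

The absorptive mixing phase is, up to a sign convention,
\begin{equation}
\phi_2^\Gamma\simeq{\rm Im}\left(\frac{2\lambda_b}{\lambda_s-\lambda_d}\right)
\frac{\Gamma_1}{\Gamma_2}\ ,
\end{equation}
and the dispersive phase involves $M_1/M_2$ in the same way. Kagan and
Silvestrini estimate these phases from the $U$-spin hierarchy of the
amplitudes~\cite{KS}. A linear term in $\cA_2$ would erase the hierarchy between
$\cA_1$ and $\cA_2$ for $m_d\ll m_s$. Equations~(\ref{A2}) and (\ref{A1}) show
that it survives. For generic constants the phases grow like $1/m_s$, up to a
logarithm.

\subsection{Lattice QCD}

Di Carlo, Erben and Hansen have proposed computing energy-smeared mixing
amplitudes, using their vanishing at $m_s=m_d$ to aid the extrapolation to the
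physical point~\cite{DEH}. Equation~(\ref{A2}) supplies the chiral fit function.
At leading order two complex constants describe $\cA_2/\delta^2$ for all values of
$m_u$, $m_d$ and $m_s$, and no term $1/z_K$ or $1/\sqrt{z_K}$ is to be included.
For a smearing width large compared with the Goldstone masses, no threshold
need be excluded. The same formula holds for the local left-handed $U=2$
operators of the heavy-quark expansion.

A word of caution is in order. These are asymptotic expansions, and the
physical kaon is not light compared with the spacing of resonances near $M_D$.
Their accuracy at the physical $m_s$ remains to be tested. With the masses used
after Eq.~(\ref{kappa}), $\ell\simeq-0.2$ at $\mu=1$~GeV. The leading logarithm
is therefore not large, and gives no reason to expect an enhancement of mixing.

\section{CONCLUDING REMARKS}

Within chiral perturbation theory, the second-order suppression of charm mixing
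survives the Goldstone singularities up to a single logarithm. The linear term
proposed in Ref.~\cite{BU} is absent to all loops, as is a term of order
$m_s^{3/2}$. This protection is due to the left-handedness of the weak
interaction, and it belongs to the complete sum over intermediate states. What
remains is to determine the constants in Eq.~(\ref{A2}), a task for which the
lattice seems best suited.

\end{document}
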